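\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf $\alpha$-Modulation Spaces: A Complete Characterization of the Algebra Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
{\bf Abstract.} We determine all $s\in\R$, $0<p,q\le\infty$ and $0\le\alpha<1$ for which the $\alpha$-modulation space $M^{s,\alpha}_{p,q}(\R^n)$ is a multiplication algebra. For $0<\alpha<1$ the critical regularity is
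\[
\frac{n\alpha}{p}+n(1-\alpha)\max\left\{1-\frac1q,\ \frac1p-\frac2q,\ \frac1{2p}-\frac1{2q},\
\frac{\alpha\big(\frac1q-\min\{1,\frac4p\}\big)+\big(\frac1p-\frac2q\big)_+}{2-\alpha}\right\},
\]
and every endpoint case is decided. This answers a question of Han and Wang, whose sufficient condition turns out not to be sharp in two open regions of exponents. For $\alpha=0$ the critical regularity is $n\max\{0,1-1/q,1/p-2/q\}$. As a consequence, the critical regularity is discontinuous at $\alpha=0$ for some $p<1$.

\vspace{0.2cm}{\bf Key words.} $\alpha$-modulation space, Modulation space, Multiplication algebra, Critical regularity, Endpoint estimate.

\vspace{0.2cm}{\bf AMS subject classifications.} 42B35, 46E25, 46E35.

\section{Introduction and definition}

Many function spaces are obtained by cutting the Fourier transform into pieces and taking a weighted $\ell^q$ sum of the $L^p$ norms of these pieces. Dyadic annuli lead to the Besov spaces $B^s_{p,q}$, and unit cubes lead to Feichtinger's modulation spaces $M^s_{p,q}$ \cite{F}. Gr\"obner's $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$ \cite{Gb} lie between the two: the piece located at $\xi$ has diameter about $\langle\xi\rangle^\alpha$. Their dilation and embedding properties are well understood; see Sugimoto and Tomita \cite{ST} for $\alpha=0$, Han and Wang \cite{HW}, and Guo, Fan, Wu and Zhao \cite{GFWZ1}. For nonlinear problems one also needs to know when $M^{s,\alpha}_{p,q}$ is a multiplication algebra, that is, when
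\begin{equation}\label{alg}
\|fg\|_{M^{s,\alpha}_{p,q}}\le C\|f\|_{M^{s,\alpha}_{p,q}}\|g\|_{M^{s,\alpha}_{p,q}}.
\end{equation}

For $\alpha=0$ and $1\le p,q\le\infty$ the answer can be found in Reich and Sickel \cite{ReS} and in Guo, Fan, Wu and Zhao \cite{GFWZ2}. Guo, Chen, Fan and Zhao \cite{GCFZ} characterized the product estimates with values in a weighted modulation space for $p\ge1$ and all $q$. For general $\alpha$, the best result known to us is due to Han and Wang \cite[Theorem 5.1]{HW}. Let $D_1=\{(1/p,1/q):1/q\ge2/p,\ p\ge2\}$ and let $D_2$ be its complement. They proved \eqref{alg} for $s>s_0$, where
\begin{equation}\label{HWindex}
s_0=\frac{n\alpha}p+
\begin{cases}
n(1-\alpha)\big(1-\frac1q\big)_++\frac{n\alpha(1-\alpha)}{2-\alpha}\big(\frac1q-\frac2p\big)&\text{in }D_1,\\[1mm]
n(1-\alpha)\big(\max\{1,\frac1p,\frac1q\}-\frac1q\big)+\frac{n\alpha(1-\alpha)}{2-\alpha}\big(\max\{1,\frac1p,\frac1q\}-1\big)&\text{in }D_2,
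\end{cases}
\end{equation}
and their argument also covers $s=s_0$ in some cases. They showed that $s_0$ cannot be lowered in $D_2\cap\{p>1\}$, and they left the sharp index in $D_1$ as an open question. Sharpness for $p<1$ was not settled either.

In this paper we give a necessary and sufficient condition for \eqref{alg} in the whole range of parameters (Theorems \ref{main} and \ref{main0}). For $0<\alpha<1$ the sharp index is strictly smaller than $s_0$ in the whole interior of $D_1$, and whenever $p<\min\{1,q\}$. The gain comes from using the spatial integrability of both factors, rather than placing one of them in $L^\infty$. For $p<1$ there is also an obstruction, coming from the product of a high and a low frequency, which is absent in both modulation and Besov spaces.

Let us fix the notation. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n$, the exponents and the fixed cut-off functions, and $A\sim B$ if $A\lesssim B\lesssim A$. As usual, $a\vee b$ and $a\wedge b$ are the maximum and the minimum, $a_+=a\vee0$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The letter $\eps$ denotes a small positive constant. The spectrum of $f\in\mathscr S'(\R^n)$ is the support of $\F f$. Throughout, $s\in\R$, $0<p,q\le\infty$, $0\le\alpha<1$, and we define $u,v,\tau$ by
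\begin{equation}\label{uvtau}
u=\frac1p,\qquad v=\frac1q,\qquad s=\frac{n\alpha}{p}+n(1-\alpha)\tau .
\end{equation}

As in \cite{BN,HW}, let $\{\eta^\alpha_k\}_{k\in\Z^n}$ be a smooth partition of unity with
\[
\operatorname{supp}\eta^\alpha_k\subset\big\{\xi:|\xi-\langle k\rangle^{\frac\alpha{1-\alpha}}k|<C\langle k\rangle^{\frac\alpha{1-\alpha}}\big\},\qquad
|\partial^\beta\eta_k^\alpha|\le C_\beta\langle k\rangle^{-\frac{\alpha|\beta|}{1-\alpha}} .
\]
The space $M=M^{s,\alpha}_{p,q}$ consists of the tempered distributions for which
\[
\|f\|_{M}=\Big\|\big\{\langle k\rangle^{\frac s{1-\alpha}}\|\F^{-1}\eta^\alpha_k\F f\|_p\big\}_{k\in\Z^n}\Big\|_{\ell^q}<\infty,
\]
and $M^s_{p,q}=M^{s,0}_{p,q}$. Fix a smooth function $0\le\rho\le1$ with $\rho(\xi)=1$ for $|\xi|\le1$ and $\rho(\xi)=0$ for $|\xi|\ge3/2$. We put $S_j=\F^{-1}\rho(2^{-j}\cdot)\F$, $\triangle_0=S_0$, and $\triangle_j=S_j-S_{j-1}$ for $j\ge1$. Dyadic indices are always nonnegative integers.

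Section 2 contains a dyadic description of $M$ and a product estimate at a fixed scale. In Section 3 we state the characterization and prove its sufficiency. Section 4 contains the counterexamples which prove its necessity.

\section{Some basic properties}

We use the following standard facts.

\begin{prop}[{\bf\cite[Sections 1.3--1.5]{Tr}, Band-limited functions}]\label{band}
Let $0<r\le\infty$, and let $F\in\mathscr S'\cap L^r$ have its spectrum in a ball of radius $O(\lambda)$ with arbitrary center.

{\rm(i)} If $r\le r_1\le\infty$, then $\lambda^{n/r_1}\|F\|_{r_1}\lesssim\lambda^{n/r}\|F\|_r$.

{\rm(ii)} If $\psi$ is supported in a ball of radius $O(\mu)$ and $|\partial^\beta\psi|\le C_\beta\mu^{-|\beta|}$ for all $\beta$, then
\[
\|\F^{-1}\psi\F F\|_r\lesssim\big(1\vee(\lambda/\mu)\big)^{n(1/r-1)_+}\|F\|_r .
\]

{\rm(iii)} If $\lambda=1$, then $\big\|\{\sup_{x+[0,1]^n}|F|\}_{x\in\Z^n}\big\|_{\ell^r}\lesssim\|F\|_r$.
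\end{prop}

\subsection{Change of scale}

Let $\sigma\ge0$ be smooth and supported in $[-3/4,3/4]^n$, with $\sum_{k\in\Z^n}\sigma(\cdot-k)=1$. Then $\sigma=1$ on $[-1/4,1/4]^n$. For $\lambda>0$ put
\[
\square_{k,\lambda}=\F^{-1}\sigma(\lambda^{-1}\cdot-k)\F,\qquad
\|f\|_{p,q;\lambda}=\lambda^{n/p}\big\|\{\|\square_{k,\lambda}f\|_p\}_{k\in\Z^n}\big\|_{\ell^q}.
\]
The $\kappa$-th power of this quasi-norm is subadditive, where $\kappa=1\wedge p\wedge q$. By Proposition \ref{band}(i),
\begin{equation}\label{mono}
\|f\|_{p_1,q_1;\lambda}\lesssim\|f\|_{p,q;\lambda}\qquad(p\le p_1,\ q\le q_1).
\end{equation}
If only $O(J)$ of the pieces $\square_{k,\lambda}f$ are nonzero, H\"older's inequality gives
\begin{equation}\label{count}
\|f\|_{p,t;\lambda}\lesssim J^{(1/t-1/q)_+}\|f\|_{p,q;\lambda}.
\end{equation}
A cube of side $O(\lambda)$ meets $O(1)$ dyadic annuli of radius $2^i\ge\lambda$. So Proposition \ref{band}(ii) gives
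\begin{equation}\label{proj}
\|S_if\|_{p,q;\lambda}\lesssim\|f\|_{p,q;\lambda}\quad(2^i\gtrsim\lambda),\qquad
\big\|\{\|\triangle_if\|_{p,q;\lambda}\}_{2^i\ge\lambda}\big\|_{\ell^q}\lesssim\|f\|_{p,q;\lambda}.
\end{equation}

The next lemma is a form of the dilation estimates of \cite{ST} and \cite[Section 3]{HW}. We include the short proof.

\begin{lem}[{\bf Change of scale}]\label{scale}
Let $0<r\le\infty$, $w=1/r$, $0<\mu\lesssim\lambda$ and $R=(\lambda/\mu)^n$. Then
\begin{align}
\|h\|_{r,q;\mu}&\lesssim R^{\max\{-w,\ v-1,\ v-2w\}}\|h\|_{r,q;\lambda},\label{refine}\\
\|h\|_{r,q;\lambda}&\lesssim R^{\max\{w,\ 1-v,\ 2w-v\}}\|h\|_{r,q;\mu}.\label{coarsen}
\end{align}
\end{lem}

\begin{proof}
Let $H=\square_{l,\lambda}h$, $U_k=\|\square_{k,\mu}H\|_r$ and $\bar w=w\wedge(1-w)$. Only $O(R)$ of the $U_k$ are nonzero. We claim that
\begin{equation}\label{oneblock}
\|U\|_{\ell^q}\lesssim R^{(v-\bar w)_+}\|H\|_r,\qquad \|H\|_r\lesssim R^{(1-\bar w-v)_+}\|U\|_{\ell^q}.
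\end{equation}
For $r\ge1$ this follows from H\"older's inequality and the well-known bounds $\|U\|_{\ell^{1/\bar w}}\lesssim\|H\|_r\lesssim\|U\|_{\ell^{1/(1-\bar w)}}$, which are obtained by interpolation from $r=1,2,\infty$ (see \cite{To}). For $r<1$ we use instead $U_k\lesssim R^{w-1}\|H\|_r$, from Proposition \ref{band}(ii), and $\|H\|_r\le\|U\|_{\ell^r}$.

Each cube of scale $\mu$ meets $O(1)$ cubes of scale $\lambda$, and $U_k\lesssim\|\square_{k,\mu}h\|_r$. We take $\ell^q$ norms in $l$ in \eqref{oneblock} and insert the normalizing factors $R^{\mp w}$. This gives both estimates.
\end{proof}

From now on we write
\[
\lambda_j=2^{\alpha j},\qquad K_j=2^{n(1-\alpha)j}.
\]
Thus the $j$-th dyadic annulus is covered by about $K_j$ cubes of side $\lambda_j$.

\begin{prop}[{\bf Equivalent norm}]\label{dyadic}
We have
\begin{equation}\label{dyadicnorm}
\|f\|_M\sim\big\|\{K_j^\tau\|\triangle_jf\|_{p,q;\lambda_j}\}_{j\ge0}\big\|_{\ell^q}.
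\end{equation}
If each $F_j$ has its spectrum in $\{\langle\xi\rangle\sim2^j\}$, then
\begin{equation}\label{annuli}
\Big\|\sum_jF_j\Big\|_M\lesssim\big\|\{K_j^\tau\|F_j\|_{p,q;\lambda_j}\}\big\|_{\ell^q},\qquad \|F_j\|_M\sim K_j^\tau\|F_j\|_{p,q;\lambda_j}.
\end{equation}
\end{prop}

\begin{proof}
The symbols $\psi_{j,l}$ of $\square_{l,\lambda_j}\triangle_j$ form a partition of unity. If $\psi_{j,l}\eta^\alpha_k\ne0$, then $\langle k\rangle^{1/(1-\alpha)}\sim2^j$, and both symbols satisfy the hypothesis of Proposition \ref{band}(ii) with $\mu=\lambda_j$. Moreover, each member of either partition overlaps $O(1)$ members of the other. Hence the two partitions define equivalent quasi-norms. Since $2^{js}=K_j^\tau\lambda_j^{n/p}$, this is \eqref{dyadicnorm}. Next, $\triangle_iF_j=0$ unless $|i-j|\lesssim1$. So \eqref{annuli} follows from \eqref{dyadicnorm}, \eqref{proj} and Lemma \ref{scale} with $\mu\sim\lambda$.
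\end{proof}

By \eqref{mono} and \eqref{count},
\begin{equation}\label{sup}
\|\triangle_jf\|_\infty\le\|\triangle_jf\|_{\infty,1;\lambda_j}\lesssim K_j^{(1-v)_+}\|\triangle_jf\|_{p,q;\lambda_j}.
\end{equation}
Therefore $\sum_j\|\triangle_jf\|_\infty\lesssim\|f\|_M$ under the condition
\begin{equation}\label{bounded}
\tau>1-v\ \text{ if }q>1,\qquad \tau\ge0\ \text{ if }q\le1.
\end{equation}

\subsection{Products at a fixed scale}

The usual product estimate measures one factor in $\|\cdot\|_{\infty,\kappa;\lambda}$. When $p<1\wedge q$, spatial decay of this factor can replace part of its summability in frequency.

\begin{prop}[{\bf Product estimate}]\label{product}
Let $0\le w\le u\wedge v$, $z=\max\{1,v,u-w\}$, $r=1/w$ and $t=1/z$. If $f$ and $g$ have compact spectra, then
\[
\|fg\|_{p,q;\lambda}\lesssim\|f\|_{p,q;\lambda}\|g\|_{r,t;\lambda}.
\]
\end{prop}

\begin{proof}
By dilation we may assume $\lambda=1$. We first discretize, in the spirit of \cite{GCFZ}. For $k,x\in\Z^n$, let $a_k(x)$ and $b_k(x)$ be the suprema of $|\square_{k,1}f|$ and $|\square_{k,1}g|$ over $x+[0,1]^n$. Put
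\[
(a*b)_k(x)=\sum_la_{k-l}(x)b_l(x),\qquad \|a\|_{p,q}=\big\|\{\|a_k\|_{\ell^p}\}_k\big\|_{\ell^q}.
\]
We have $fg=\sum_kH_k$, where $H_k=\sum_l\square_{k-l,1}f\,\square_{l,1}g$ has its spectrum in $k+[-3/2,3/2]^n$ and $\|H_k\|_p\le\|(a*b)_k\|_{\ell^p}$. By Proposition \ref{band}(ii) and (iii), it suffices to prove
\begin{equation}\label{discrete}
\|a*b\|_{p,q}\le\|a\|_{p,q}\|b\|_{r,t}.
\end{equation}

There are two basic estimates. If $t\le1\wedge p_0\wedge q_0$, the subadditivity of $\|\cdot\|_{p_0,q_0}^t$ gives
\begin{equation}\label{end0}
\|a*b\|_{p_0,q_0}\le\|a\|_{p_0,q_0}\|b\|_{\infty,t}.
\end{equation}
Since $t\le1$, we have $\ell^t*\ell^t\subset\ell^t$. Together with the inequalities of Minkowski and H\"older, this gives
\begin{equation}\label{end1}
\|a*b\|_{t/2,t}\le\big\|\,\|a_k(x)\|_{\ell^t_k}\|b_k(x)\|_{\ell^t_k}\big\|_{\ell^{t/2}_x}\le\|a\|_{t,t}\|b\|_{t,t}\le\|a\|_{t/2,t}\|b\|_{t,t}.
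\end{equation}

If $z\ge u$, then \eqref{discrete} follows from \eqref{end0}. Otherwise $0<u-z\le w$, and replacing $w$ by $u-z$ only strengthens \eqref{discrete}. So we may assume $u=z+w$ and $0<w\le v\le z$. If $w=z$, then \eqref{discrete} is \eqref{end1}. If $w<z$, put $\theta=w/z$ and
\[
\Big(\frac1{p_0},\frac1{q_0},\frac1{r_0}\Big)=\Big(z,\frac{v-w}{1-\theta},0\Big),\qquad
\Big(\frac1{p_1},\frac1{q_1},\frac1{r_1}\Big)=(2z,z,z).
\]
Then $0\le1/q_0\le z$, and $(u,v,w)$ is the convex combination of these triples with weights $1-\theta$ and $\theta$. Normalize $\|a\|_{p,q}=\|b\|_{r,t}=1$. For $\nu=0,1$ define, on the supports of $a$ and $b$,
\[
a^{(\nu)}_k(x)=\Big(\frac{a_k(x)}{\|a_k\|_{\ell^p}}\Big)^{p/p_\nu}\|a_k\|_{\ell^p}^{q/q_\nu},\qquad
b^{(\nu)}_k(x)=\Big(\frac{b_k(x)}{\|b_k\|_{\ell^r}}\Big)^{r/r_\nu}\|b_k\|_{\ell^r}.
\]
Then $\|a^{(\nu)}\|_{p_\nu,q_\nu}=\|b^{(\nu)}\|_{r_\nu,t}=1$, and $a*b\le(a^{(0)}*b^{(0)})^{1-\theta}(a^{(1)}*b^{(1)})^\theta$ by H\"older's inequality. One more application of H\"older's inequality, with \eqref{end0} and \eqref{end1}, gives $\|a*b\|_{p,q}\le1$.
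\end{proof}

Put
\begin{equation}\label{gamma}
\gamma=\gamma(p,q)=\max\{0,\ 1-v,\ u-2v\}.
\end{equation}
The choice $w=u\wedge v$ gives $z=v+\gamma$. Hence, if $g$ has only $O(K)$ nonzero pieces at scale $\lambda$, then \eqref{mono} and \eqref{count} yield
\begin{equation}\label{samescale}
\|fg\|_{p,q;\lambda}\lesssim K^\gamma\|f\|_{p,q;\lambda}\|g\|_{p,q;\lambda}.
\end{equation}

\section{Multiplication algebra}

Recall that $B^s_{p,q}$ is a multiplication algebra exactly when $s>n/p$, or $s=n/p$ with $p<\infty$ and $q\le1$; see \cite[4.6.4]{RuS}. To state the counterpart for $0<\alpha<1$, we put
\begin{equation}\label{taustar}
\tau_*=\max\left\{1-v,\quad u-2v,\quad \frac{u-v}2,\quad \frac{\alpha\big(v-(1\wedge4u)\big)+(u-2v)_+}{2-\alpha}\right\}
\end{equation}
and $s_*=n\alpha/p+n(1-\alpha)\tau_*$, where $u=1/p$ and $v=1/q$. Note that $\tau_*\ge0$: the first entry is nonnegative if $v\le1$, and the last one is positive if $v>1$.

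\begin{thm}\label{main}
Let $0<\alpha<1$, $0<p,q\le\infty$ and $s=n\alpha/p+n(1-\alpha)\tau\in\R$. Then $M^{s,\alpha}_{p,q}$ is a multiplication algebra if and only if the following three conditions hold:

{\rm(i)} $\tau\ge\tau_*$, that is, $s\ge s_*$;

{\rm(ii)} if $q>1$, then $\tau>1-1/q$;

{\rm(iii)} if $q=3p<\infty$, then $\tau>1/q$.
\end{thm}

\begin{thm}\label{main0}
Let $0<p,q\le\infty$ and $s\in\R$. Then $M^s_{p,q}$ is a multiplication algebra if and only if either
\[
s>n\max\Big\{0,\ 1-\frac1q,\ \frac1p-\frac2q\Big\},\qquad\text{or}\qquad s=0\ \text{ and }\ q\le1\wedge2p.
\]
\end{thm}

Conditions (ii) and (iii) are automatic when $s>s_*$, so they only decide the endpoint. Under the conditions of either theorem, $M$ consists of bounded continuous functions and the product is the pointwise one. When the conditions fail, \eqref{alg} fails already for Schwartz functions with compact spectra. Theorem \ref{main0} is known for $p\ge1$ \cite{GCFZ,GFWZ2,ReS}. For $p<1\wedge q$ it replaces the sufficient condition $s>n(1/p-1/q)$ of \cite[Corollary 5.1]{HW}.

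\begin{cor}\label{banach}
Let $0<\alpha<1$, $1\le p\le\infty$ and $0<q\le\infty$. Then $M^{s,\alpha}_{p,q}$ is a multiplication algebra if and only if it is embedded in $L^\infty$ and
\[
s\ge\frac{n\alpha}p+\frac{n\alpha(1-\alpha)}{2-\alpha}\Big(\frac1q-\min\Big\{1,\frac4p\Big\}\Big).
\]
\end{cor}

\begin{proof}
The embedding is equivalent to \eqref{bounded}; see Step 1 in Section 4. For $u\le1$, condition \eqref{bounded} implies (ii), (iii) and the bounds given by the first three entries of \eqref{taustar}. If $u\le2v$, the fourth entry gives the stated inequality. If $u>2v$, that entry is at most $(\alpha v+1-2v)/(2-\alpha)<1-v$, so both it and the stated inequality are covered by \eqref{bounded}.
\end{proof}

\begin{remk}
(a) Let $0<\alpha<1$. A comparison with \eqref{HWindex} shows that $s_*<s_0$ in the interior of $D_1$ and for $p<1\wedge q$. For example, $M^{n\alpha/p,\alpha}_{p,1}$ is an algebra exactly when $1\le p\le4$, whereas $s_0>n\alpha/p$ as soon as $p>2$.

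(b) The critical index can jump at $\alpha=0$. The space $M^0_{1/2,1}$ is an algebra. For $0<\alpha<1$, however, $M^{s,\alpha}_{1/2,1}$ is an algebra if and only if $s\ge n(1+3\alpha)/2$.

(c) For $p<1$, the space $M^{n/p,\alpha}_{p,\infty}$ is an algebra for every $0<\alpha<1$, although neither $M^{n/p}_{p,\infty}$ nor $B^{n/p}_{p,\infty}$ is one.
\end{remk}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main0}] ({\bf Sufficiency})
The conditions of either theorem imply \eqref{bounded} and
\begin{equation}\label{hyp}
\tau\ge\gamma,\qquad (2-\alpha)\tau\ge\alpha\big(v-(1\wedge4u)\big)+(u-2v)_+ .
\end{equation}
Let $\|f\|_M=\|g\|_M=1$. Put $f_j=\triangle_jf$, $g_j=\triangle_jg$, $\widetilde g_j=\sum_{|i-j|\le2}g_i$ and
\[
a_j=K_j^\tau\|f_j\|_{p,q;\lambda_j},\qquad b_j=K_j^\tau\|g_j\|_{p,q;\lambda_j},\qquad c_j=a_j\sum_{|i-j|\le2}b_i.
\]
By \eqref{dyadicnorm}, we have $\|a\|_{\ell^q}+\|b\|_{\ell^q}\lesssim1$ and $\|c\|_{\ell^q}\le\|c\|_{\ell^{q/2}}\lesssim1$. We use Bony's decomposition \cite{Bo},
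\begin{equation}\label{bony}
fg=\sum_{j\ge3}f_jS_{j-3}g+\sum_{j\ge3}g_jS_{j-3}f+\sum_{j\ge0}h_j,\qquad h_j=f_j\widetilde g_j .
\end{equation}
The series converge uniformly by \eqref{bounded}. When $j$ is fixed and $\alpha j\le i\le j+3$, we write
\begin{equation}\label{JR}
\lambda=\lambda_j,\qquad K=K_j,\qquad J=(2^i/\lambda)^n=2^{n(i-\alpha j)},\qquad R=(\lambda/\lambda_i)^n=2^{n\alpha(j-i)}.
\end{equation}
The $i$-th annulus meets $O(J)$ cubes of scale $\lambda$, each of these meets $O(R)$ cubes of scale $\lambda_i$, and $JR=K_i$.

\medskip
\noindent{\bf Step 1. Products of a high and a low frequency.}
The spectrum of $f_jS_{j-3}g$ lies in $\{|\xi|\sim2^j\}$. By \eqref{annuli} and symmetry, the first two sums in \eqref{bony} are bounded in $M$ once we prove
\begin{equation}\label{HL}
\|f_jS_{j-3}g\|_{p,q;\lambda}\lesssim\|f_j\|_{p,q;\lambda}.
\end{equation}
The sum of the $g_i$ with $i\le j-3$ and $i<\alpha j$ is uniformly bounded and has $O(1)$ nonzero pieces at scale $\lambda$. Its contribution is handled by Proposition \ref{product} with $w=0$.

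Let $\alpha j\le i\le j-3$, and let $w,z,r,t$ be as in Proposition \ref{product}. Since $r\ge p$ and $2w-v\le w$, it follows from \eqref{count}, \eqref{coarsen} and \eqref{mono} that
\[
\|g_i\|_{r,t;\lambda}\lesssim J^{z-v}\|g_i\|_{r,q;\lambda}\lesssim J^{z-v}R^{w\vee(1-v)}(JR)^{-\tau}b_i .
\]
Thus, for every $w\in[0,u\wedge v]$,
\begin{equation}\label{HLij}
\|f_jg_i\|_{p,q;\lambda}\lesssim\Theta_i(w)\,b_i\|f_j\|_{p,q;\lambda},\qquad
\Theta_i(w)=J^{\max\{0,\,1-v,\,u-v-w\}-\tau}R^{\max\{w,\,1-v\}-\tau}.
\end{equation}
It suffices to choose $w$, possibly depending on $i$, so that $\{\Theta_i(w)b_i\}_i$ is bounded in $\ell^\kappa$ uniformly in $j$.

\smallskip
\noindent{\bf Case 1.1.} $\alpha=0$. If $\tau>\gamma$, then $\Theta_i(u\wedge v)=2^{-ni(\tau-\gamma)}$, which is enough. If $\tau=\gamma=0$, then \eqref{HL} follows directly from \eqref{samescale} and \eqref{proj}.

\smallskip
\noindent{\bf Case 1.2.} $\alpha>0$ and $\tau=0$. Condition (i) gives $v\ge1\vee u$. Hence $\kappa=q$ and $\Theta_i(0)=1$.

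\smallskip
In the two remaining cases $\alpha>0$ and $\tau>0$, so that $\tau>(1-v)_+$ by \eqref{bounded}.

\smallskip
\noindent{\bf Case 1.3.} $\tau>(u-v)/2$. Take $w=(u-v-\tau)_+$. Then $w\le u$ and $w<\tau$, and $w\le v$ because $\tau\ge u-2v$. We obtain $\Theta_i(w)\le R^{-\eps}=2^{-\eps n\alpha(j-i)}$.

\smallskip
\noindent{\bf Case 1.4.} $\tau=(u-v)/2$. From $\tau\ge u-2v$ we get $u\le3v$, and equality is excluded by (iii). Therefore $(1-v)_+<\tau<v<u$. Both values $w=\tau\pm\eps$ are admissible, and $\Theta_i(\tau\pm\eps)=(R/J)^{\pm\eps}$. The smaller of these two numbers is $2^{-\eps n|(1+\alpha)i-2\alpha j|}$, which is bounded in $\ell^\kappa_i$.

This proves \eqref{HL}.

\medskip
\noindent{\bf Step 2. Products of comparable frequencies.}
We estimate
\[
E_{ij}=K_i^\tau\|\triangle_ih_j\|_{p,q;\lambda_i}.
\]
Note that $h_j=S_{j+3}h_j$, and that $E_{ij}=0$ for $i>j+3$. For the rest of the proof put
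\[
r=\begin{cases}1\vee(p/2),&p\ge1,\\ p,&p<1,\end{cases}\qquad
d=\begin{cases}(1-2v)_+,&p\ge1,\\ \gamma,&p<1,\end{cases}
\]
\[
w=1/r,\qquad \chi=\max\{-w,\ v-1,\ v-2w\},\qquad \delta=(2-\alpha)\tau-\alpha\chi-d .
\]
We have $r\le p$ and $d\le\gamma$. Moreover $\delta\ge0$, by the following four observations.
\begin{itemize}
\item If $p\ge1$ and $v\ge1/2$, then $d=0$ and $-w$ is at most the mean of $v-1$ and $v-2w$. So $\chi=v-(1\wedge4u)$, and \eqref{hyp} applies.
\item If $p\ge1$ and $v<1/2$, then $\chi\le v$ and $\tau\ge1-v$ give $\delta\ge1-\alpha$.
\item If $p<1$ and $v\ge1$, then $\chi=v-1$ and $d=(u-2v)_+$, and \eqref{hyp} applies.
\item If $p<1$ and $v<1$, then $\chi=v-1<0$ and $\delta\ge(1-\alpha)\tau>0$.
\end{itemize}

We claim that, for $\alpha j\le i\le j+3$ and $P\in\{S_i,\triangle_i\}$,
\begin{equation}\label{HHlocal}
\|Ph_j\|_{r,q;\lambda}\lesssim K^{d}J^{\gamma-d}\|f_j\|_{p,q;\lambda}\|\widetilde g_j\|_{p,q;\lambda}\lesssim K^{d-2\tau}J^{\gamma-d}c_j .
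\end{equation}
The second inequality follows from Lemma \ref{scale}. For $p<1$, the first one follows from \eqref{proj} and \eqref{samescale}. Let $p\ge1$, so that $\gamma=(1-v)_+$. The sequences $U_k=\lambda^{n/p}\|\square_{k,\lambda}f_j\|_p$ and $V_k=\lambda^{n/p}\|\square_{k,\lambda}\widetilde g_j\|_p$ have $O(K)$ nonzero terms. Since $r\ge1$ and $2r\ge p$, the inclusion $L^{2r}\cdot L^{2r}\subset L^r$ and Proposition \ref{band}(i) give
\[
\lambda^{n/r}\|\square_{k,\lambda}Ph_j\|_r\lesssim\sum_{|l-k|_\infty\le2}(U*V)_l .
\]
The left side is nonzero for only $O(J)$ values of $k$. If $q\le1$, we use $\ell^q*\ell^q\subset\ell^q$. If $1<q\le2$, we use $\ell^q*\ell^q\subset\ell^{1/(2v-1)}$ and then H\"older's inequality, which costs $J^{1-v}$. If $q>2$, we use
\[
\|U*V\|_{\ell^\infty}\le\|U\|_{\ell^2}\|V\|_{\ell^2}\lesssim K^{1-2v}\|U\|_{\ell^q}\|V\|_{\ell^q},
\]
and summation in $k$ costs $J^v$. In each case we obtain \eqref{HHlocal}.

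By \eqref{mono}, \eqref{refine} and \eqref{HHlocal}, we have $E_{ij}\lesssim(JR)^\tau R^\chi K^{d-2\tau}J^{\gamma-d}c_j$. Since $K=2^{n(j-i)}J$, this reads
\begin{equation}\label{HHmid}
E_{ij}\lesssim2^{-n\delta(j-i)}\,2^{-n(\tau-\gamma)(i-\alpha j)}c_j,\qquad\alpha j\le i\le j+3.
\end{equation}

Now let $i<\alpha j$ and $i_0=\lceil\alpha j\rceil$, so that $\triangle_i=\triangle_iS_{i_0}$ and $2^{i_0}\sim\lambda$. We apply \eqref{refine} to the scales $\lambda_i\le2^i$, then Proposition \ref{band}(ii), and then \eqref{HHlocal} with $P=S_{i_0}$. This gives
\begin{align*}
E_{ij}&\lesssim K_i^{\tau+\chi}2^{inw}\|\triangle_ih_j\|_r
\lesssim K_i^{\tau+\chi}(2^i/\lambda)^{n(1\wedge w)}\lambda^{nw}\|S_{i_0}h_j\|_r\\
&\lesssim K_i^{\tau+\chi}(2^i/\lambda)^{n(1\wedge w)}K^{d-2\tau}c_j
=2^{-\eps_0(\alpha j-i)}K^{-\delta}c_j,
\end{align*}
where $\eps_0=n(1-\alpha)(\tau+\chi)+n(1\wedge w)$. We have $\tau+\chi\ge\tau+v-1\ge0$, and $\tau+\chi\ge1$ if $w=0$. Hence $\eps_0>0$, and
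\begin{equation}\label{HHlow}
E_{ij}\lesssim2^{-\eps_0(\alpha j-i)}c_j,\qquad i<\alpha j.
\end{equation}

\medskip
\noindent{\bf Step 3. Summation of the $h_j$.}

\smallskip
\noindent{\bf Case 3.1.} $\delta>0$ or $\tau>\gamma$. If $\alpha>0$, then \eqref{HHmid} and \eqref{HHlow} give
\[
E_{ij}\lesssim\big(2^{-\eps|i-j|}+2^{-\eps|i-\alpha j|}\big)c_j .
\]
If $\alpha=0$, then $\delta=2\tau-d$ is positive in either alternative, and the same bound holds without the second term. By \eqref{dyadicnorm} and Schur's test on $\ell^{q/\kappa}$,
\[
\Big\|\sum_jh_j\Big\|_M\lesssim\Big\|\Big(\sum_jE_{ij}^\kappa\Big)^{1/\kappa}\Big\|_{\ell^q_i}\lesssim\|c\|_{\ell^q}\lesssim1.
\]

It remains to treat $\delta=0$ and $\tau=\gamma$, where \eqref{HHmid} has no decay. In this situation $q\le1$. Indeed, for $p\ge1$ this follows from $\gamma=(1-v)_+$ and \eqref{bounded}, and for $p<1<q$ we saw that $\delta>0$. Thus $\tau=(u-2v)_+$. The pairs with $i<\alpha j$ are summed as in Case 3.1. So we only have to show that
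\begin{equation}\label{goal}
\|T\|_{\ell^q}\lesssim1,\qquad\text{where}\quad T_i=K_i^\tau\Big\|\sum_{j:\ \alpha j\le i\le j+3}\triangle_ih_j\Big\|_{p,q;\lambda_i}.
\end{equation}

\smallskip
\noindent{\bf Case 3.2.} $u\le2v$. Here $\tau=d=0$ and $\alpha\chi=0$, so $R^\chi=1$. By \eqref{mono}, \eqref{refine}, \eqref{proj} and \eqref{HHlocal},
\[
\big\|\{E_{ij}\}_{i\ge\alpha j}\big\|_{\ell^q}\lesssim\big\|\{\|\triangle_ih_j\|_{r,q;\lambda_j}\}_{i\ge\alpha j}\big\|_{\ell^q}\lesssim\|h_j\|_{r,q;\lambda_j}\lesssim c_j.
\]
Since $\kappa=p\wedge q\ge q/2$, Minkowski's inequality gives $\|T\|_{\ell^q}\lesssim\|c\|_{\ell^\kappa}\le\|c\|_{\ell^{q/2}}\lesssim1$.

\smallskip
\noindent{\bf Case 3.3.} $u>2v$. Here $2p<q\le1$ and $d=\tau=u-2v>0$. The equation $\delta=0$ reads $(1-\alpha)\tau=\alpha(v-1)$. Hence $\alpha>0$ and
\begin{equation}\label{balance}
K_i^\tau R^{v-1}=K_j^\tau .
\end{equation}
We use the fact that $h_j$ obeys a better estimate, with $2p$ in place of $q$. Since $\gamma(p,2p)=0$, it follows from \eqref{samescale} and \eqref{count} that
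\[
\|h_j\|_{p,2p;\lambda_j}\lesssim\|f_j\|_{p,2p;\lambda_j}\|\widetilde g_j\|_{p,2p;\lambda_j}\lesssim K_j^{u-2v-2\tau}c_j=K_j^{-\tau}c_j.
\]
By \eqref{proj} and $\ell^{2p}\subset\ell^q$, the numbers $B_{ij}=K_j^\tau\|\triangle_ih_j\|_{p,2p;\lambda_j}$ therefore satisfy
\begin{equation}\label{Bij}
\sum_{i\ge\alpha j}B_{ij}^q\lesssim c_j^q .
\end{equation}

Fix $i$, let $j$ run over the range in \eqref{goal}, and put $\nu=q/p>2$ and
\[
y_j(k)=K_i^{\tau p}\lambda_i^n\|\square_{k,\lambda_i}\triangle_ih_j\|_p^p,\qquad y=\sum_jy_j .
\]
Since $p<1$, we have $T_i^q\le\|y\|_{\ell^\nu}^\nu$. Apply \eqref{refine} with the pairs of exponents $(p,2p)$ and $(p,\infty)$. The resulting powers of $R$ are $u/2-1$ and $-1$. Using also \eqref{mono} and \eqref{balance}, we get
\[
\|y_j\|_{\ell^2}\lesssim R^{1/2-1/\nu}B_{ij}^p,\qquad\|y_j\|_{\ell^\infty}\lesssim R^{-1/\nu}B_{ij}^p,\qquad R=2^{n\alpha(j-i)}.
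\]
We conclude by the usual argument of real interpolation. The decreasing rearrangement $y^*(m)$ is at most the mean of the $m$ largest values of $y$. Hence, for $l\ge0$,
\[
2^{l/\nu}y^*(2^l)\le2^{l/\nu}\sum_j\min\big\{\|y_j\|_{\ell^\infty},\,2^{-l/2}\|y_j\|_{\ell^2}\big\}\lesssim\sum_j2^{-\eps|l-n\alpha(j-i)|}B_{ij}^p .
\]
Since $\alpha>0$, Schur's test gives
\[
T_i^q\le\sum_{l\ge0}2^ly^*(2^l)^\nu\lesssim\sum_jB_{ij}^q
\]
uniformly in $i$. Summing over $i$ and using \eqref{Bij}, we obtain \eqref{goal}.
\end{proof}

\section{Counterexamples and sharpness}

Let $\mathscr S_c$ be the set of Schwartz functions with compact spectrum. In this section we assume that \eqref{alg} holds on $\mathscr S_c$, and we derive the conditions of Theorems \ref{main} and \ref{main0}. Fix a strictly positive $\phi\in\mathscr S_c$ with spectrum in $[-1/16,1/16]^n$. One can take $\phi=|\psi|^2*\ee^{-|x|^2}$, where $0\ne\psi\in\mathscr S_c$ has sufficiently small spectrum.

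Sums of widely separated translates are familiar test functions for embeddings; see \cite[Section 6]{HW} and \cite{GFWZ1}. We use them in the following form. For a finite family $F=\{f_\omega\}\subset\mathscr S_c$, define $\|F\|_p=\|\{\|f_\omega\|_p\}\|_{\ell^p}$, and let Fourier multipliers act on each member. This gives a meaning to $\|F\|_M$ and $\|F\|_{p,q;\lambda}$. If $G=\{g_\omega\}$ has the same index set, put $FG=\{f_\omega g_\omega\}$.

\begin{lem}\label{families}
The estimates \eqref{alg} and \eqref{annuli} hold for finite families in $\mathscr S_c$, with constants independent of the index set.
\end{lem}

\begin{proof}
Choose distinct points $x_\omega$ and put $F^L=\sum_\omega f_\omega(\cdot-Lx_\omega)$. For every finite family of Schwartz functions, $\|F^L\|_p\to\|F\|_p$ as $L\to\infty$. Translations commute with Fourier multipliers, and only finitely many frequency pieces are nonzero. Hence $\|F^L\|_M\to\|F\|_M$ and $\|F^L\|_{p,q;\lambda}\to\|F\|_{p,q;\lambda}$. The difference $F^LG^L-(FG)^L$ tends to zero in $L^p$ and has its spectrum in a fixed compact set, so it tends to zero in $M$. Now apply the scalar estimates and let $L\to\infty$.
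\end{proof}

The next lemma is the main construction. The wave packets of a low frequency function are wider in space than those of a high frequency function, so that one wide packet can act on many narrow ones. We arrange the frequencies so that all these products contribute to the same frequency cubes.

\begin{lem}\label{construction}
Let $p<\infty$, and fix an integer $C_0$ with $2^{C_0}\ge64\sqrt n$. Let $j,D\in\mathbb N$ and $m=D^n$, and write $J_i=2^{n(i-\alpha j)}$ and $R_i=2^{n\alpha(j-i)}$. Let $I$ be a nonempty set of integers in $[\alpha j,j-C_0]$ such that
\[
m\le J_i,\qquad R_i\lesssim m\lesssim R_i^2\qquad(i\in I).
\]
Then
\begin{equation}\label{test}
(\#I)^{u-v}\lesssim\big\|\{J_i^{\tau+2v-u}R_i^{\tau-v}\}_{i\in I}\big\|_{\ell^q}.
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda=\lambda_j$, $k_0=(\lceil2^j/\lambda\rceil,0,\dots,0)$, $Q=\{0,\dots,D-1\}^n$ and $Q'=\{0,\dots,2D-1\}^n$. For each $i\in I$ we make three choices.

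First, let $P_i=\lceil2^i/(\lambda D)\rceil$ and $Y_i=2D\cdot\{P_i,\dots,2P_i-1\}^n$. Since $m\le J_i$, we have $2^i\le\lambda DP_i\le2^{i+1}$ and $\#Y_i\sim J_i/m$. The points $\lambda(y+l)$ with $y\in Y_i$ and $l\in Q'$ are distinct, and they lie in $[2^{i+1},2^{i+3})^n$.

Second, choose a set $Z_i\subset\{\zeta\in\Z^n:|\lambda_i\zeta|_\infty\le\lambda/8\}$ with $\#Z_i\sim m/R_i$. This is possible because $1\lesssim m/R_i\lesssim R_i$.

Third, split $Q$ into disjoint sets $Q_{i,\zeta}$, $\zeta\in Z_i$, with $O(R_i)$ elements each. For each $\zeta$, choose distinct points $x_{i,l}\in\Z^n$, $l\in Q_{i,\zeta}$, with $|x_{i,l}|\lesssim R_i^{1/n}=\lambda/\lambda_i$.

We define two families $F$ and $G$, indexed by $\omega=(i,y,\zeta)$ with $i\in I$, $y\in Y_i$ and $\zeta\in Z_i$:
\begin{align*}
f_\omega(x)&=J_i^{-v}\sum_{l\in Q_{i,\zeta}}\ee^{\ii\lambda(k_0-y-l)\cdot x}\phi(\lambda x-x_{i,l}),\\
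g_\omega(x)&=J_i^{v-u}\sum_{l'\in Q'}\ee^{\ii(\lambda(y+l')+\lambda_i\zeta)\cdot x}\phi(\lambda_ix).
\end{align*}
By the choice of $C_0$, the spectra of $f_\omega$ and $f_\omega g_\omega$ lie in $\{|\xi|\sim2^j\}$. The spectrum of $g_\omega$ lies in $\{|\xi|\sim2^i\}$. So we can estimate all the norms by \eqref{annuli} for families.

For each $i$, the members of $F$ contain about $J_i$ summands altogether. Each operator $\square_{k,\lambda}$ retains at most two summands of the whole family. Hence
\begin{equation}\label{normF}
\|F\|_M\lesssim K_j^\tau(\#I)^v .
\end{equation}
For each $i$, the members of $G$ contain about $J_im/R_i$ summands altogether, and their frequencies $\lambda(y+l')+\lambda_i\zeta$ are $3\lambda_i/4$-separated. So each operator $\square_{k,\lambda_i}$ annihilates all but $O(1)$ of them. Since $K_i=J_iR_i$, we obtain
\begin{equation}\label{normG}
\|G\|_M\lesssim\big\|\{(J_iR_i)^\tau J_i^{v-u}(J_im/R_i)^v\}_{i\in I}\big\|_{\ell^q}=m^v\big\|\{J_i^{\tau+2v-u}R_i^{\tau-v}\}_{i\in I}\big\|_{\ell^q}.
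\end{equation}

The term of $f_\omega g_\omega$ with indices $l,l'$ has its spectrum in $\lambda(k_0+l'-l)+[-\lambda/4,\lambda/4]^n$. If $k,l\in Q$, then $k+l\in Q'$. Consequently, for every $k\in Q$,
\[
|\square_{k_0+k,\lambda}(f_\omega g_\omega)(x)|=J_i^{-u}\phi(\lambda_ix)\sum_{l\in Q_{i,\zeta}}\phi(\lambda x-x_{i,l}).
\]
Since $\phi>0$, this is $\gtrsim J_i^{-u}$ on each of the disjoint cubes $\lambda^{-1}(x_{i,l}+[0,1)^n)$, $l\in Q_{i,\zeta}$. Therefore
\[
\lambda^n\sum_\omega\|\square_{k_0+k,\lambda}(f_\omega g_\omega)\|_p^p\gtrsim\sum_{i\in I}J_i^{-1}\,m\,\#Y_i\sim\#I\qquad(k\in Q).
\]
It follows that $\|FG\|_M\gtrsim K_j^\tau m^v(\#I)^u$. Together with \eqref{normF}, \eqref{normG} and Lemma \ref{families}, this proves \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main0}] ({\bf Necessity})

\smallskip
\noindent{\bf Step 1. Condition \eqref{bounded}.}
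Let $g\in\mathscr S_c$. The spectrum of $g^N$ lies in a ball of radius $C_gN$ about the origin. By \eqref{sup} and \eqref{alg}, there are constants $A$ and $C'_g$ such that
\[
\|g\|_\infty^N\le C'_gN^A\|g^N\|_M\le C'_gN^AC^{N-1}\|g\|_M^N .
\]
Taking $N$-th roots and letting $N\to\infty$, we get $\|g\|_\infty\le C\|g\|_M$.

This inequality implies \eqref{bounded}. Indeed, the function $\ee^{\ii2^jx_1}\phi(\lambda_jx)$ has norm $\sim K_j^\tau$, so $\tau\ge0$. Next, take $\Psi\in\mathscr S_c$ with $\Psi(0)=1$ and spectrum in $\{1\le|\xi|\le2\}$. At scale $\lambda_j$, the function $\Psi(2^j\cdot)$ has $O(K_j)$ nonzero pieces. The Fourier transform of each piece is $2^{-jn}$ times a symbol as in Proposition \ref{band}(ii) with $\mu=\lambda_j$. Hence $\|\Psi(2^j\cdot)\|_{p,q;\lambda_j}\lesssim K_j^{v-1}$. If $\tau\le1-v$, then $g=\sum_{j=1}^N\Psi(2^j\cdot)$ satisfies $g(0)=N$ and $\|g\|_M\lesssim N^v$. This is impossible for $q>1$.

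\medskip
\noindent{\bf Step 2. The last entry of \eqref{taustar}.}
Let $\alpha>0$. As in \cite[Section 7]{HW}, we multiply functions with opposite high frequencies. Let $j$ be large, and put $\lambda=\lambda_j$, $K=K_j$, $i=\lceil\alpha j\rceil$ and $\mu=\lambda_i$. Then $2^i\sim\lambda$ and $R=(\lambda/\mu)^n\sim K_i\sim K^\alpha$. Choose a set $\Xi\subset\lambda\Z^n\cap\{2^j\le|\xi|\le2^{j+1}\}$, with $\#\Xi=1$ if $u\le2v$ and $\#\Xi\sim K$ otherwise.

Let $F=\{F_\zeta\}$ and $G=\{G_\zeta\}$ be families with spectra in $\{|\xi|\lesssim\lambda\}$. Consider the families $\{\ee^{\ii\xi\cdot x}F_\zeta\}$ and $\{\ee^{-\ii\xi\cdot x}G_\zeta\}$, indexed by the pairs $(\xi,\zeta)$ with $\xi\in\Xi$. The norm of the first one is $\lesssim K^\tau(\#\Xi)^v\lambda^{nu}\|F\|_p$, and similarly for the second. Their product consists of $\#\Xi$ copies of $FG$, so its norm is $(\#\Xi)^u\|FG\|_M$. Lemma \ref{families} gives
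\begin{equation}\label{opposite}
K^{(u-2v)_+}\|FG\|_M\lesssim K^{2\tau}\,\lambda^{nu}\|F\|_p\;\lambda^{nu}\|G\|_p .
\end{equation}

First let $F$ and $G$ consist of the single function $(\F^{-1}\rho)(2^i\cdot)$, so that $\lambda^{nu}\|F\|_p\sim1$. The Fourier transform of $FG$ is $\gtrsim2^{-in}$ on $\{|\xi|\le2^i\}$, and the symbol of $\triangle_i$ equals $1$ on $\{\frac34 2^i\le|\xi|\le2^i\}$. Hence $\square_{k,\mu}\triangle_i(FG)(0)\gtrsim R^{-1}$ for $\sim R$ values of $k$. By \eqref{dyadicnorm} and \eqref{mono},
\[
\|FG\|_M\gtrsim R^{\tau+v-1}.
\]
Next let $F_\zeta=\ee^{\ii\mu\zeta\cdot x}\phi(\mu x)$ and $G_\zeta=\phi(\mu x)$, where $\zeta$ runs over the $\sim R$ lattice points with $2^i\le|\mu\zeta|\le2^{i+1}$. Then
\[
\lambda^{nu}\|F\|_p=\lambda^{nu}\|G\|_p\sim R^{2u},\qquad\|FG\|_M\sim R^{\tau+v}.
\]
We insert these two examples into \eqref{opposite} and let $j\to\infty$. This gives
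\[
(u-2v)_++\alpha\big(\tau+v-(1\wedge4u)\big)\le2\tau,
\]
which is the required bound.

\medskip
\noindent{\bf Step 3. The remaining conditions.}
For $p=\infty$ nothing is left to prove. Let $p<\infty$. We apply Lemma \ref{construction} four times.

\smallskip
\noindent{\bf Case 3.1.} Take $m=1$ and $I=\{j-C_0\}$, and let $j\to\infty$. Then $R_i\sim1$ and $J_i\to\infty$. So \eqref{test} gives $\tau\ge u-2v$.

\smallskip
\noindent{\bf Case 3.2.} Let $\alpha>0$. Take $I=\{i\}$ with $i=\lceil2\alpha j/(1+\alpha)\rceil$, and $D=\lfloor J_i^{1/n}\rfloor$. For large $j$ we have $\alpha j\le i\le j-C_0$, and $m\sim J_i\sim R_i\to\infty$. So \eqref{test} gives $2\tau\ge u-v$.

\smallskip
\noindent{\bf Case 3.3.} Let $\alpha>0$ and $u=3v$. By Case 3.1 we have $\tau\ge v$. Suppose that $\tau=v$. For an integer $N\ge C_0$ take $D=\lceil2^{2\alpha N}\rceil$ and $I=\{j-2N,\dots,j-N\}$, with $j$ so large that $J_i\ge m$ on $I$. Then $m\sim2^{2n\alpha N}$ and $2^{n\alpha N}\le R_i\le2^{2n\alpha N}$, so the lemma applies. Both exponents on the right side of \eqref{test} vanish. We get $N^{2v}\lesssim N^v$, which is false for large $N$. This proves (iii) and completes the proof of Theorem \ref{main}.

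\smallskip
\noindent{\bf Case 3.4.} Let $\alpha=0$. By Step 1 and Case 3.1 we have $\tau\ge\gamma$, and $\tau=1-v>0$ is excluded. Suppose that $\tau=u-2v>0$. Take $m=1$ and $I=\{0,\dots,j-C_0\}$. Since $R_i=1$, \eqref{test} gives $j^{u-v}\lesssim j^v$, which is false for large $j$. Hence either $\tau>\gamma$ or $\tau=\gamma=0$. Since $\gamma=0$ means $q\le1\wedge2p$, this completes the proof of Theorem \ref{main0}.
\end{proof}

\end{document}
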